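\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\G{\mathcal{G}}
\def\P{\mathcal{P}}
\def\B{\mathcal{B}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}
\def\W{\mathcal{W}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}

\begin{document}

\title{A Fixed Point Proof of Kumar's Product Formula in Equivariant K-theory of Loop Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Abstract:} {\small S. Kumar expressed the modified convolution product of two Schubert classes in the $T$-equivariant $K$-homology of the affine Grassmannian as a sum over subwords. We give a short proof of this formula. It comes from factoring a translation in the affine Weyl group as $\tau=(\tau w)\cdot w^{-1}$ and expanding the class of the point $w^{-1}B\in G/B$ in a pair of dual bases. The Steinberg basis gives the definition of the product, and the Schubert basis gives the formula. The same identity yields Kumar's second formula and Kato's theorem that the product coincides with the Pontryagin product.}

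\section{Introduction}

Fix a simple, simply-connected complex algebraic group $G$ of rank $l$, with a maximal torus $T$ inside a Borel subgroup $B$. Put $\G=G((t))$ and $\P=G[[t]]$, and let $\B\subset\P$ be the Iwahori subgroup lying over $B$. We work with
$$
\X=\G/\P,\qquad \Y=\G/\B,\qquad X=G/B=\P/\B\subset\Y .
$$
The affine Weyl group $\W=Q^\vee\rtimes W$ has simple reflections $s_0,\dots,s_l$. It acts on the representation ring $R(T)$, and on its quotient field $Q(T)$, through the finite Weyl group $W$. Accordingly we set $\alpha_0=-\theta$, where $\theta$ is the highest root. The Demazure product $*$ is the associative product on $\W$ for which $s_i*w$ is the longer of $w$ and $s_iw$.

For $w\in\W$, let $X_w^\B\subset\Y$ and $X_w\subset\X$ be the closures of the $\B$-orbits of $w\B$ and $w\P$. The variety $X_w$ depends only on the coset $wW$, and $\W'$ denotes the set of shortest coset representatives. For $\Z=\X$ or $\Y$, the Grothendieck group $K_0^T(\Z)$ of equivariant coherent sheaves with finite dimensional support is free over $R(T)$ on the structure sheaves of the Schubert varieties, and it equals $K_0^\B(\Z)$ (cf. [CG, Chap.~5]).

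Consider the projection $\pi:\G\times^\B\Z\to\Y$ and the action map $\mu:\G\times^\B\Z\to\Z$. A $\B$-equivariant sheaf $\F_2$ on $\Z$ induces a sheaf $\widetilde\F_2$ on $\G\times^\B\Z$, which is flat over $\Y$. The {\it convolution product} $K_0^T(\Y)\times K_0^T(\Z)\to K_0^T(\Z)$ is
$$
[\F_1]\odot'[\F_2]=\mu_!\big[\pi^*\F_1\otimes\widetilde\F_2\big],\qquad \mu_!=\textstyle\sum_j(-1)^jR^j\mu_* .
$$
This formula only requires $\F_1$ to be $T$-equivariant, and it is $R(T)$-linear in $[\F_1]$. Classes on $X$ are regarded as classes on $\Y$ by extension by zero.

Recall the isomorphism (cf. [KK, Theorem 4.4])
$$
\varphi:R(T)\otimes_{R(G)}R(T)\xrightarrow{\ \sim\ }K_T^0(X),\qquad e^\lambda\otimes e^\nu\mapsto e^\lambda\,[G\times^B\mathbb C_\nu].
$$
Let $\{\L_x\}_{x\in W}$ be Steinberg's basis [St] of $K_G^0(X)$ over $R(G)$, and let $\{\L^x\}$ be its dual for the pairing $\chi_G(\beta\cdot\beta')$. Let $\epsilon:K_G^0(X)\simeq R(T)$ be the fibre at the base point. The {\it modified convolution product} of Kato, in the form given in [Ku-2, Definition 4.8], is
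\begin{equation}\label{def}
a\odot b=\sum_{x\in W}\big(\epsilon(\L^x)\,a\big)\odot'\big(\L_x\odot'b\big),\qquad a\in K_0^T(\Y),\ b\in K_0^T(\X).
\end{equation}
(The class $\L_x\odot'b$ is written $\overline\mu_!(\L_x\boxtimes^\B b)$ in loc.\ cit.)

For $x\in W$, let $\zeta^x$ be the ideal sheaf of the boundary in the opposite Schubert variety $\overline{B^-xB/B}\subset X$, and put $\bar\zeta^x=\varphi^{-1}[\zeta^x]$. Define
$$
D_if=\frac{f-s_if}{1-e^{\alpha_i}},\qquad |f\otimes g|=fg,\qquad\text{for } f,g\in R(T),\ 0\le i\le l .
$$
Given a word $(i_1,\dots,i_n)$ in $\{0,\dots,l\}$ and a subset $J=\{j_1<\dots<j_p\}$ of $\{1,\dots,n\}$, let $D_J$ be the composite $D_{i_1}\cdots D_{i_n}$ with $D_{i_j}$ replaced by $s_{i_j}$ for every $j\in J$. Put
$$
D_J'=D_J\otimes1,\qquad s_J=s_{i_{j_1}}*\dots*s_{i_{j_p}} .
$$

Our purpose is to give a short proof of the following main result of Kumar [Ku-2, Theorem 1.7 = Theorem 5.9]. It is stated there for reduced words, a restriction we shall not need.

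\begin{theorem}\label{main}
Let $u=s_{i_1}*\dots*s_{i_n}\in\W$; for instance, let $s_{i_1}\cdots s_{i_n}$ be a reduced decomposition of $u$. Then, for every $v\in\W'$,
$$
[\O_{X_u^\B}]\odot[\O_{X_v}]=\sum_{x\in W}\ \sum_{J\subset\{1,\dots,n\}}\big|D_J'(\bar\zeta^x)\big|\,[\O_{X_{s_J*x*v}}].
$$
\end{theorem}

The proof in [Ku-2] first convolves two arbitrary Schubert classes, using Bott--Samelson--Demazure--Hansen varieties (Proposition 4.3 there). It then expands line bundles on $\mathbb P^1$ by the Borel--Weil theorem (Proposition 4.4), extends this inductively to a Chevalley formula on all the $X_w^\B$ (Proposition 5.2), and computes the coefficients of that formula in the nil-Hecke ring (Lemma 5.5).

We replace $X_u^\B$ by a single $T$-fixed point $y=\tau w$, with $\tau\in Q^\vee$ and $w\in W$. Convolution with a point is just the action of $y$, and both sides of the formula become the action of the translation $\tau=y\cdot w^{-1}$ (Proposition \ref{key}). The theorem follows by linearity and the Leibniz rule. Beyond the definitions above, we use two standard facts, both of which are also used in [Ku-2].
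\begin{itemize}
\item[(I)] The Schubert varieties in $\X$ and $\Y$ are normal and have rational singularities [Ku-1, Theorem 8.2.2].
\item[(II)] For $x,x'\in W$, one has $\chi_T\big(X,[\zeta^x]\cdot[\O_{X_{x'}^\B}]\big)=\delta_{x,x'}$ [GK, Proposition 2.1].
\end{itemize}

The proof occupies Sections 2 and 3. In Section 4 the same fixed point identity gives Kato's theorem that $\odot$ is the Pontryagin product, which is quoted without proof in [Ku-2, Theorem 1.5], and also the second formula [Ku-2, Theorem 1.8]. Section 5 treats an example. We do not address the positivity conjecture of [Ku-2].

Computing with fixed points in this setting goes back to Kostant--Kumar [KK] and Peterson. Lemma \ref{dem} is the well known action of the Demazure operators on Schubert classes (cf. [KK], [MNS], [Ka, \S1.3]); we include its proof. Leung--Li [LL] and Lam--Schilling--Shimozono [LSS] observed that the Pontryagin product is simple on fixed points. The projection $\tau w\mapsto\tau$ appears in [Ka, \S1.3] and in Lam--Li--Mihalcea--Shimozono [LLMS], who obtain from it a different formula for the structure constants, with terms in $Q(T)$. Subword expansions by the Leibniz rule occur in Goldin--Knutson [GoK] and in [Ku-2]. What we add is the observation that \eqref{def} and Theorem \ref{main} are two expansions of the same translation.

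\section{Convolution product in terms of fixed points}

In this section $\Z$ is $\X$ or $\Y$, and $Z_w$ is the corresponding Schubert variety $X_w$ or $X_w^\B$. Being free, $K_0^T(\Z)$ embeds in $Q(T)\otimes_{R(T)}K_0^T(\Z)$, where we shall compute. We extend $\odot'$ and $\odot$ by $Q(T)$-linearity in the first variable.

\begin{definition}
Represent $y\in\W$ by $\dot y\in N_G(T)(\mathbb C[t^{\pm1}])$; this is unique up to $T$. Setting $y[\F]=[\dot y_*\F]$ defines an action of $\W$ on $K_0^T(\Z)$ with
$$
y(fb)=y(f)\,y(b),\qquad f\in R(T),\ b\in K_0^T(\Z).
$$
Hence the smash product of $Q(T)$ with $\W$ acts on $Q(T)\otimes_{R(T)}K_0^T(\Z)$. It contains the Demazure elements
$$
\Lambda_i=\frac{1}{1-e^{\alpha_i}}\,(1-e^{\alpha_i}s_i),\qquad 0\le i\le l .
$$
Directly from this definition,
\begin{equation}\label{leib}
\Lambda_i(fb)=D_i(f)\,b+s_i(f)\,\Lambda_i(b).
\end{equation}
\end{definition}

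Let $[y]\in K_0^T(\Y)$ be the class of the point $y\B$. The map $\mu$ sends the fibre $\pi^{-1}(y\B)=\{[\dot y,z]:z\in\Z\}$ isomorphically to $\Z$, and it carries the restriction of $\widetilde\F$ to $\dot y_*\F$. Therefore
\begin{equation}\label{point}
[y]\odot'b=yb,\qquad b\in K_0^T(\Z).
\end{equation}

\begin{lemma}\label{dem}
For $w\in\W$ and $0\le i\le l$, we have $\Lambda_i[\O_{Z_w}]=[\O_{Z_{s_i*w}}]$.
\end{lemma}

\begin{proof}
Let $\P_i\supset\B$ be the minimal parahoric subgroup containing $\dot s_i$. The projective line $\P_i/\B$ has a coordinate function of weight $\alpha_i$, with its zero at $\B$ and its pole at $s_i\B$. Multiplication by this function identifies the ideal sheaves of the two points up to the character $e^{\alpha_i}$, so
$$
[\O_{\P_i/\B}]-[e]=e^{\alpha_i}\big([\O_{\P_i/\B}]-[s_i]\big).
$$
Solving for $[\O_{\P_i/\B}]$ and using \eqref{point}, we obtain
$$
\Lambda_i[\O_{Z_w}]=[\O_{\P_i/\B}]\odot'[\O_{Z_w}]=\mu_![\O_{\P_i\times^\B Z_w}].
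$$
By the Bruhat decomposition, $\mu$ maps $\P_i\times^\B Z_w$ onto $Z_{s_i*w}$. If $Z_{s_i*w}=Z_w$, then $Z_w$ is $\P_i$-stable and this map is the projection $\mathbb P^1\times Z_w\to Z_w$. Otherwise it is proper and birational, and by (I) both its target and its source (a $Z_w$-bundle over $\mathbb P^1$) are normal with rational singularities. In either case $R\mu_*\O=\O$.
\end{proof}

For $u=s_{i_1}*\dots*s_{i_n}$, expand in the smash product:
$$
\Lambda_{i_1}\cdots\Lambda_{i_n}=\sum_{y\in\W}a_y\,y,\qquad a_y\in Q(T).
$$
Apply this element to $[e]=[\O_{X_e^\B}]$. Lemma \ref{dem} and \eqref{point} give
\begin{equation}\label{expand}
[\O_{X_u^\B}]=\sum_ya_y[y],\qquad\text{and hence}\qquad [\O_{X_u^\B}]\odot'b=\Lambda_{i_1}\cdots\Lambda_{i_n}b .
\end{equation}

\section{The expression for the modified convolution product}

\begin{proposition}\label{key}
Let $\{\beta_x\}_{x\in W}$ and $\{\beta^x\}_{x\in W}$ be $R(T)$-bases of $K_T^0(X)$ that are dual for the pairing $\chi_T(\beta\cdot\beta')$, and write $\beta^x=\varphi\big(\sum_kf_{xk}\otimes g_{xk}\big)$. Let $y=\tau w$ with $\tau\in Q^\vee$ and $w\in W$. Then, for every $b\in K_0^T(\X)$,
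\begin{equation}\label{keyeq}
[y]\odot b\;=\;\tau b\;=\;\sum_{x,k}g_{xk}\;y\big(f_{xk}\,(\beta_x\odot'b)\big).
\end{equation}
\end{proposition}

\begin{proof}
Pairing a class with a fixed point gives its fibre there, and the fibre of $\varphi(f\otimes g)$ at $w^{-1}B$ is $f\cdot w^{-1}(g)$. So the expansion of this point in the basis $\{\beta_x\}$ is
$$
[w^{-1}]=\sum_{x,k}f_{xk}\,w^{-1}(g_{xk})\,\beta_x .
$$
Convolve with $b$ and use \eqref{point}:
$$
w^{-1}b=\sum_{x,k}w^{-1}(g_{xk})\,f_{xk}\,(\beta_x\odot'b).
$$
Now apply $y$. Since $yw^{-1}=\tau$ and $y$ acts on $R(T)$ as $w$, we get the second equality in \eqref{keyeq}, for every pair of dual bases.

By the isomorphism $\varphi$, one such pair is $\beta_x=\L_x$ and $\beta^x=\L^x=\varphi(1\otimes\epsilon(\L^x))$. For this pair the sum in \eqref{keyeq} is $\sum_x\epsilon(\L^x)\,y(\L_x\odot'b)$, which is $[y]\odot b$ by \eqref{def} and \eqref{point}.
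\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (II), we may take $\beta_x=[\O_{X_x^\B}]$ and $\beta^x=[\zeta^x]$ in Proposition \ref{key}, so that $\bar\zeta^x=\sum_kf_{xk}\otimes g_{xk}$. By \eqref{expand} and Lemma \ref{dem}, $\beta_x\odot'[\O_{X_v}]=[\O_{X_{x*v}}]$. Thus, for every $y\in\W$,
\begin{equation}\label{aty}
[y]\odot[\O_{X_v}]=\sum_{x,k}g_{xk}\;y\big(f_{xk}[\O_{X_{x*v}}]\big).
\end{equation}
Multiply by $a_y$ and sum over $y$. By \eqref{expand},
$$
[\O_{X_u^\B}]\odot[\O_{X_v}]=\sum_{x,k}g_{xk}\;\Lambda_{i_1}\cdots\Lambda_{i_n}\big(f_{xk}[\O_{X_{x*v}}]\big).
$$
According to \eqref{leib}, each $\Lambda_{i_j}$ either applies $D_{i_j}$ to the coefficient and leaves the class unchanged, or applies $s_{i_j}$ to the coefficient and $\Lambda_{i_j}$ to the class. Let $J$ be the set of positions where the second choice is made. By Lemma \ref{dem}, the right side becomes
$$
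\sum_{x}\sum_{J}\Big(\sum_kg_{xk}\,D_J(f_{xk})\Big)[\O_{X_{s_J*x*v}}],
$$
and the inner sum is $|D_J'(\bar\zeta^x)|$.
\end{proof}

\section{Pontryagin product and a second expression}

Nothing in this section is needed for Theorem \ref{main}.

Identify $\X$ with the group of based algebraic loops in a maximal compact subgroup of $G$. The {\it Pontryagin product} $\star$ is the $R(T)$-bilinear product on $K_0^T(\X)$ dual to pull-back along the group law in equivariant topological $K$-theory. The $T$-fixed points of $\X$ form the subgroup $Q^\vee$ of cocharacters, and pairing with the class $[\tau]_\X$ of such a point is restriction to it. Hence $[\tau]_\X\star[\tau']_\X=[\tau\tau']_\X$ (cf. [LSS, Lemma 5.1]). Let $p:\Y\to\X$ be the projection.

\begin{corollary}[Kato]\label{kato}
For $a\in K_0^T(\Y)$ and $b,c\in K_0^T(\X)$,
$$
a\odot b=p_!(a)\star b,\qquad p^*(c)\odot b=c\star b .
$$
Moreover, for $u,v\in\W'$, the sum in Theorem \ref{main} equals $[\O_{X_u}]\star[\O_{X_v}]$.
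\end{corollary}

\begin{proof}
By Lemma \ref{dem}, the classes of the fixed points span the $K$-groups of $\X$ and $\Y$ over $Q(T)$. A translation $\tau$ acts $Q(T)$-linearly and sends $[\tau']_\X$ to $[\tau\tau']_\X$, so $\tau b=[\tau]_\X\star b$. Since $p_![\tau w]=[\tau]_\X$, Proposition \ref{key} gives the first identity for $a=[\tau w]$, and therefore for all $a$.

Apply $p_!$ to \eqref{expand}. By Lemma \ref{dem}, for any $u\in\W$,
$$
p_![\O_{X_u^\B}]=\Lambda_{i_1}\cdots\Lambda_{i_n}[e]_\X=[\O_{X_u}].
$$
This proves the last assertion. For $u\in\W'$ we have $p^*[\O_{X_u}]=[\O_{X^\B_{uw_o}}]$, where $w_o$ is the longest element of $W$. So $p_!p^*$ is the identity, and the second identity follows from the first.
\end{proof}

In particular, the Pontryagin structure constants can be computed from a reduced word for $u$, in place of the word for $uw_o$ used in [Ku-2, Remark 5.10].

\begin{definition}
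With $\bar\zeta^x=\sum_kf_{xk}\otimes g_{xk}$ as above, put $\eta_x=\sum_kg_{xk}\,\L_\Y(f_{xk})$, where $\L_\Y$ is additive and $\L_\Y(e^\lambda)=[\G\times^\B\mathbb C_\lambda]$. This is the class denoted $[\zeta^x]^t_{\rm aff}$ in [Ku-2]. For $u\in\W$, $x\in W$ and $v\in\W'$, consider the projection and the product map
$$
X_u^\B\xleftarrow{\ \pi_x\ }X_u'\times^\B X_x'\times^\B X_v\xrightarrow{\ \mu_x\ }\X ,
$$
where $X_u'$ and $X_x'$ are the inverse images of $X_u^\B$ and $X_x^\B$ in $\G$.

For $w\in\W'$, let $\xi^w$ be the ideal sheaf of the boundary in the opposite Schubert variety of the thick affine Grassmannian indexed by $w$. It has a finite locally free resolution near each $X_v$ [KS, Lemma 8.1]. Under the pairing $\langle\xi,c\rangle=\chi_T(\xi\cdot c)$, one has $\langle\xi^w,[\O_{X_v}]\rangle=\delta_{w,v}$ [CK, Proposition 3.8].
\end{definition}

\begin{corollary}[Kumar]
For $u\in\W$ and $v\in\W'$,
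$$
[\O_{X_u^\B}]\odot[\O_{X_v}]=\sum_{w\in\W'}\sum_{x\in W}\big\langle\eta_x|_{X_u^\B},\ \pi_{x!}\mu_x^*\xi^w\big\rangle\,[\O_{X_w}].
$$
\end{corollary}

\begin{proof}
Let $y\le u$. The fibre of $\eta_x$ at $y\B$ is $\sum_kg_{xk}\,y(f_{xk})$. The fibre of the flat map $\pi_x$ over $y\B$ is $X_x'\times^\B X_v$, so, as in \eqref{point},
$$
\mu_{x!}\pi_x^*[y]=y\big([\O_{X_x^\B}]\odot'[\O_{X_v}]\big)=y[\O_{X_{x*v}}].
$$
Hence \eqref{aty} says that $[y]\odot[\O_{X_v}]=\sum_x\mu_{x!}\pi_x^*(\eta_x\cdot[y])$.

Take a reduced word for $u$. Then $a_y=0$ unless $y\le u$. The expansion \eqref{expand} holds already on $X_u^\B$, because $K_0^T(X_u^\B)$ embeds in $K_0^T(\Y)$. Summing with the coefficients $a_y$ gives
$$
[\O_{X_u^\B}]\odot[\O_{X_v}]=\sum_x\mu_{x!}\pi_x^*\big(\eta_x|_{X_u^\B}\big).
$$
The coefficient of $[\O_{X_w}]$ is obtained by pairing with $\xi^w$. By the projection formula, applied to $\mu_x$ and then to $\pi_x$,
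$$
\chi_T\big(\xi^w\cdot\mu_{x!}\pi_x^*\eta_x\big)=\chi_T\big(\mu_x^*\xi^w\cdot\pi_x^*\eta_x\big)=\chi_T\big(\eta_x\cdot\pi_{x!}\mu_x^*\xi^w\big).\qedhere
$$
\end{proof}

\section{Example: the case $G={\rm SL}_2$}

Put $\alpha=\alpha_1=2\rho$. Here $\bar\zeta^e=e^{-\rho}\otimes e^\rho$ and $\bar\zeta^{s_1}=1\otimes1-\bar\zeta^e$. Also $s_0(e^{-\rho})=e^\rho$ and $D_0(e^{-\rho})=-e^\rho$. Take $u=v=s_0$. The four terms of Theorem \ref{main} are
$$
\begin{array}{c|cc}
 & x=e & x=s_1\\ \hline
J=\emptyset & -e^\alpha[\O_{X_{s_0}}] & e^\alpha[\O_{X_{s_1s_0}}]\\
J=\{1\} & e^\alpha[\O_{X_{s_0}}] & (1-e^\alpha)[\O_{X_{s_0s_1s_0}}].
\end{array}
$$
By Corollary \ref{kato},
$$
[\O_{X_{s_0}}]\star[\O_{X_{s_0}}]=e^\alpha[\O_{X_{s_1s_0}}]+(1-e^\alpha)[\O_{X_{s_0s_1s_0}}],
$$
in agreement with [Ku-2, Proposition 6.3(b)].

\end{document}
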